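\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\UC}{\textup{\textsf{UC}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Unicast and Multicast Capacity Regions of Wireless Networks Without Large Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unicast and multicast capacity regions of an $n$-node Gaussian network with fast phase fading. The path gains form an arbitrary symmetric matrix of polynomial dynamic range, which may change over time. We show that one local parameter, the star number, decides whether such a network behaves like a wireline tree. If the star number is polylogarithmic, then the cut-set bound with independent inputs is achievable within a polylogarithmic factor, for all traffic and at every signal-to-noise ratio, with no additive gap and no power penalty. Within such a factor, this determines the entire capacity regions for codes whose beamforming array gain is at most polylogarithmic, and fewer than $2n$ cuts describe them. Path loss $r^{-\alpha}$ in any metric space gives star number at most $2^\alpha$, so the result covers arbitrary node placement, ergodic mobility, and every $\alpha>0$. Conversely, a network with a large star number contains a subnetwork that, at some power level, is far from every undirected wireline network.
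\end{abstract}

\section{Introduction}
\label{sec:intro}

In an undirected wireline network, the cuts determine the capacity region up to a logarithmic factor, whatever the topology and the traffic. For wireless networks, comparable statements are known only when the nodes are spread evenly or when the links are strong. In this paper, we ask which property of the channel gains makes such a statement true.

\subsection{Related Work}

We begin with random node placement. Gupta and Kumar \cite{gup} introduced the study of throughput scaling under random source-destination pairing. For Gaussian fading channels, the scaling exponent was found by \"Ozg\"ur, L\'ev\^eque, and Tse \cite{ozg}, and for general power levels in \cite{ozg2}. Our starting point is the work of Niesen, Gupta, and Shah \cite{ngs}, who passed from one traffic pattern to the capacity region. For $n$ nodes placed at random on a square of area $n$ and path-loss exponent $\alpha>2$, they showed that the network is equivalent to a wireline tree, up to a factor $n^{o(1)}$, for balanced unicast and multicast traffic.

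Less is known for arbitrary placement. Random source-destination pairing is treated in \cite{ngs2} under a minimum-separation condition, and bounds for product traffic are given in \cite{mad}. Niesen \cite{nie} pointed out that the case of arbitrary placement together with arbitrary traffic was open. He solved it within a logarithmic factor for dense networks, in which every link has a signal-to-noise ratio (SNR) bounded away from zero.

A second line of work starts from the wireline theorems of Leighton and Rao \cite{lr} and Linial, London, and Rabinovich \cite{llr}. Kannan and Viswanath \cite{kv} extended these to bidirected fading networks of any topology. For $k$ unicast sessions, they achieve the cut-set bound up to a factor $O(\log k)$ in rate and a factor in power that is polynomial in the maximum degree. Under path loss the degree is $n-1$, and at low SNR a loss in power is a loss in rate. The gap is therefore polynomial when a cut draws its capacity from many weak links, as it does in \cite{ozg,ngs} for $\alpha<3$.

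Finally, mobility can raise throughput substantially \cite{gt}. Capacity regions of mobile networks have been obtained under combinatorial interference models, for example in \cite{un}. The need for an information-theoretic counterpart is discussed in \cite{and}.

\subsection{Our Contributions}

We allow any symmetric gain matrix, and let it vary in a stationary ergodic manner. We attach to the network a \emph{star number} $\sigma$, which is large when some node has many neighbors that barely hear one another.

First, we prove an approximate max-flow min-cut theorem for all unicast and multicast traffic. The loss is $\sigma^3$ times a polylogarithmic factor, uniformly in the SNR. Under path loss $\sigma$ is a constant, regardless of where the nodes are or how they move. Second, we show that fewer than $2n$ cuts, arranged in a tree, suffice. Third, we show that a large star number rules out equivalence to any undirected wireline network, on a suitable subnetwork. Stars are thus the only obstruction to the tree equivalence discovered in \cite{ngs}.

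The inner bound holds under the usual power constraint. The outer bound grows with the \emph{array gain} of the code, the factor by which beamforming raises a received power above the sum of the individual received powers. The two bounds match for array gain up to polylogarithmic. Some such restriction is unavoidable, since with unlimited array gain even a network with $\sigma=1$ can be strongly directed (Example~\ref{eg:array}).

The proof has two main steps. The first is a relaying scheme that lets many weak links carry rates proportional to their SNRs simultaneously. It uses neither a hierarchy nor spatial reuse. It combines the pairing of time slots from ergodic interference alignment \cite{naz}, the matching of one hop to the next from \cite{jcj}, matched-filter relaying \cite{dh}, and bursty transmission \cite{at}. The second step is combinatorial. Wireless cuts are limited by nodes as well as by links, and node-capacitated graphs in general lack the oblivious routings that tree approximations provide \cite{hkrl}. We show that, when $\sigma$ is small, a single edge-capacitated graph accounts for all the cuts at once.

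\subsection{Organization}

Section~\ref{sec:model} sets up the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:examples} applies them. Section~\ref{sec:schemes} outlines the communication scheme. The proofs occupy Sections~\ref{sec:aux}--\ref{sec:proof_star}. Sections~\ref{sec:discussion} and~\ref{sec:conclusions} discuss the scope of the results and conclude.

\section{Models and Notation}
\label{sec:model}

\subsection{Network Model}

Let $V$ be a set of $n\geq 2$ nodes. A \emph{gain matrix} $g$ assigns a number $g_{u,v}=g_{v,u}\geq 0$ to each pair of distinct nodes, not all zero. The gain matrix $g[t]$ at time $t$ is a stationary ergodic process with finitely many values, and $p_g$ is the probability of the value $g$. No bound below depends on the number of values. A \emph{static} network has only one.

Node $v$ receives
\begin{equation*}
    y_v[t] = \sum_{u\neq v} h_{u,v}[t]x_u[t]+z_v[t],
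    \qquad
    h_{u,v}[t] = \sqrt{g_{u,v}[t]}\exp\big(\sqrt{-1}\,\theta_{u,v}[t]\big).
\end{equation*}
The noise is i.i.d.\ circularly symmetric complex Gaussian with variance one. The phases are uniform and independent over ordered pairs and over time. Gains, phases, and noise are mutually independent. At time $t$ every node knows the channel matrix $H[t]=(h_{u,v}[t])$. The nodes share common randomness, and their inputs may depend in any way on their messages and past observations.

For a code of length $T$, write
\begin{equation*}
    \langle Z\rangle_g \defeq \frac{1}{T}\sum_{t=1}^T \E\big(Z[t] \,\big|\, g[t]=g\big).
\end{equation*}
Every code must satisfy the power constraint
\begin{equation}
    \label{eq:power}
    \big\langle \abs{x_u}^2\big\rangle_g \leq 1 \quad\text{for all $u$ and $g$.}
\end{equation}
A different power level amounts to scaling the gains. A static network with $g_{u,v}=r_{u,v}^{-\alpha}$ is the fast fading model of \cite{ozg,ngs}, with phases independent over time.

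We say that a code has \emph{array gain} at most $\beta\geq 1$ if
\begin{equation}
    \label{eq:array}
    \Big\langle \Big\lvert\sum_{u\in A}h_{u,v}x_u\Big\rvert^2\Big\rangle_g
    \leq \beta\sum_{u\in A}g_{u,v}
    \quad\text{for all $g$, all $v$, and all $A\subset V\setminus\{v\}$.}
\end{equation}
(Constraints on received power were studied in \cite{gas}.) By the Cauchy--Schwarz inequality, every code has array gain at most $n$. A code has array gain one if its inputs do not depend on the current phases. The same is true if the second-moment matrix of its inputs, given the channel, is dominated by the identity.

Two parameters of the network enter the results. Let $g_{\max}$ and $g_{\min}$ be the largest and the smallest positive gain in $g$, and set
\begin{equation*}
    L \defeq \max_g\, \log\big(2n\,g_{\max}/g_{\min}\big).
\end{equation*}
Thus $L=O(\log n)$ when the gains have polynomial dynamic range. The \emph{star number} $\sigma$ is the smallest number such that
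\begin{equation}
    \label{eq:star}
    \sum_{v\in U}\sum_{w\in U}\min\{g_{v,w},\gamma\} \geq \frac{\gamma\abs{U}^2}{\sigma}
\end{equation}
for all $g$, all $u\in V$, all $\gamma>0$, and all $U\subset\{v\neq u: g_{u,v}\geq\gamma\}$. Here and below, $g_{v,v}$ is read as $\infty$ inside a minimum, so each diagonal term equals $\gamma$. The star number lies between one and the maximum degree, and a star with $k$ leaves has $\sigma=k$. Neither $L$ nor $\sigma$ increases when nodes are removed or all gains are scaled by a common factor.

\subsection{Traffic Model}

A \emph{session} $(u,W)$ consists of a source $u\in V$ and a set $W\subset V$ of nodes that all want its message. A \emph{traffic matrix} $\lambda\in\mathbb{R}_+^{n\times 2^n}$ gives a rate $\lambda_{u,W}$ to each session. Different sessions have independent messages. The \emph{multicast capacity region} $\Lambda_\beta$ is the closure of the set of traffic matrices achievable with vanishing error probability and array gain at most $\beta$. In particular, $\Lambda_n$ is the capacity region under the power constraint alone. The \emph{unicast capacity region} $\Lambda^{\UC}_\beta$ is the restriction to sessions with $\abs{W}=1$, so results for $\Lambda_\beta$ cover both kinds of traffic.

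A cut $S\subset V$ \emph{splits} the session $(u,W)$ if $\{u\}\cup W$ meets both $S$ and $S^c$. Let $\lambda(S)$ be the total rate of the sessions split by $S$, and $\lambda^+(S)$ the part of it with source in $S$. Then $\lambda(S)=\lambda^+(S)+\lambda^+(S^c)$.

\subsection{Notational Conventions}

Logarithms are to base two. The letter $K$ denotes an absolute constant that may change from line to line. We write $\bar g_{u,v}\defeq\min\{g_{u,v},1\}$. A \emph{graph} is a symmetric array $c$ of nonnegative capacities on pairs of distinct nodes, and $c(S)\defeq\sum_{u\in S,v\notin S}c_{u,v}$. A \emph{matching} is a set of ordered pairs $(u_k,w_k)$, $u_k\neq w_k$, with distinct sources $u_k$ and distinct destinations $w_k$.

\section{Main Results}
\label{sec:main}

\subsection{The Capacity Regions}

For a gain matrix $g$ and a cut $S$, define
\begin{equation}
    \label{eq:phi}
    \Phi_g(S) \defeq \min_{X\subset V}
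    \Big(\abs{X}+\sum_{u\in S\setminus X}\,\sum_{v\in S^c\setminus X}\bar g_{u,v}\Big).
\end{equation}
In words, we disconnect $S$ from $S^c$, paying one for each node removed and its SNR for each weak link removed. This is one minimum-cut computation in a bipartite graph. Put
\begin{equation*}
    b_g \defeq \max\{1,\log g_{\min}\},
    \qquad
    C(S) \defeq \sum_g p_g\, b_g\, \Phi_g(S),
\end{equation*}
and
\begin{equation*}
    \hL \defeq \big\{\lambda:\ \lambda(S)\leq C(S) \text{ for all } S\subset V\big\}.
\end{equation*}

\begin{theorem}
    \label{thm:main}
    For every network and every $\beta\geq 1$,
    \begin{equation*}
        \frac{1}{K\sigma^3L^6}\,\hL \ \subset\ \Lambda_1 \ \subset\ \Lambda_\beta
        \ \subset\ K(L+\beta)\,\hL.
    \end{equation*}
    If every positive gain is at least one, then $L+\beta$ can be replaced by $L$.
\end{theorem}

The proof of the outer bound also gives
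\begin{equation}
    \label{eq:logdet}
    \E\log\det\big(I+H_SH_S^\dagger\big) \leq KL\,C(S),
\end{equation}
where $H_S$ is the channel matrix from $S$ to $S^c$. Hence every traffic matrix that obeys the cut-set bound with independent Gaussian inputs becomes achievable when divided by $K\sigma^3L^7$.

\subsection{Equivalence to a Tree}

Consider a tree whose leaves are the nodes $V$. Each edge of the tree induces a cut of $V$, and fewer than $2n$ distinct bipartitions arise in this way. Let $\mc{T}$ be this family of cuts, and put
\begin{equation*}
    \hL_{\mc{T}} \defeq \big\{\lambda:\ \lambda(S)\leq C(S) \text{ for all } S\in\mc{T}\big\}.
\end{equation*}
This is the traffic that can be routed over the tree when the edge inducing $S$ has capacity $C(S)$.

\begin{theorem}
    \label{thm:tree}
    For every network there is a tree such that, for every $\beta\geq1$,
    \begin{equation*}
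        \frac{1}{K\sigma^3L^9}\,\hL_{\mc{T}} \ \subset\ \Lambda_\beta
        \ \subset\ K(L+\beta)\,\hL_{\mc{T}}.
    \end{equation*}
\end{theorem}

A polynomial dependence on $\sigma$ is necessary here, even if the tree is replaced by an arbitrary undirected network.

\begin{theorem}
    \label{thm:star}
    Consider a static network with parameters $\sigma$ and $L$. There are $V'\subset V$ and $P>0$ such that the network with nodes $V'$ and gains $Pg_{u,v}$ has the following property, for every $\beta\geq1$. If $\Lambda^{\UC}_G$ is the unicast capacity region among $V'$ of an undirected wireline network $G$, possibly with additional nodes, and
    \begin{equation*}
        \Lambda^{\UC}_G\subset\Lambda^{\UC}_\beta\subset\kappa\,\Lambda^{\UC}_G,
    \end{equation*}
    then $\kappa\geq\sigma^{1/3}/(KL)$.
\end{theorem}

\subsection{Implications of Theorems \ref{thm:main}--\ref{thm:star}}

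Take a sequence of static networks with $L=O(\log n)$, and codes of polylogarithmic array gain. By Theorems~\ref{thm:tree} and~\ref{thm:star}, the following are equivalent:
\begin{enumerate}
    \item The star number is polylogarithmic in $n$.
    \item Every subnetwork, at every power level, has the capacity regions of a tree up to a factor polylogarithmic in $n$.
\end{enumerate}

The inner bounds are achieved by routing over a graph of bit pipes that does not depend on the traffic. When $\sigma$ and $L$ are polylogarithmic, separating routing from the physical layer is therefore nearly optimal. A code can do polynomially better only by means of a polynomially large array gain.

\section{Example Scenarios}
\label{sec:examples}

\begin{example}
    \label{eg:metric}
    \emph{Arbitrary placement and mobility}

    Let $g_{u,v}[t]=Pr_{u,v}[t]^{-\alpha}$, where $r[t]$ is any metric and $P,\alpha>0$. If $g_{u,v}$ and $g_{u,w}$ are at least $\gamma$, then $g_{v,w}\geq2^{-\alpha}\gamma$ by the triangle inequality. Hence $\sigma\leq2^\alpha$. If the ratio of the largest to the smallest distance is polynomial in $n$, then $L=O(\log n)$ for every $P$. Theorem~\ref{thm:main} then determines $\Lambda_1$ within a factor $O(\log^7 n)$. The nodes may be clustered, may lie in any dimension, and may move in a dependent manner. Distances may be measured along paths around obstacles.
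\end{example}

\begin{example}
    \emph{Blocked links}

    In Example~\ref{eg:metric}, set the gains of some pairs to zero. Suppose that every set of mutually blocked nodes has size at most $a$. By Tur\'an's theorem, each $U$ contains at least $\abs{U}^2/a$ ordered pairs that are diagonal or unblocked. Hence $\sigma\leq2^\alpha a$. If each pair is blocked permanently and independently with probability $1/2$, then $a=O(\log n)$ with high probability, and the approximation remains polylogarithmic.
\end{example}

\begin{example}
    \emph{Equal gains}

    Let all gains equal $\gamma\leq1$, so that $\sigma=1$ and there is no spatial reuse. For $\abs{S}=s\leq n/2$ we find $C(S)=s\min\{1,(n-s)\gamma\}$. Since $\lambda(S)\leq\sum_{u\in S}\lambda(\{u\})$, only the single-node cuts matter, up to a factor two. Every node can thus send and receive at rate $\min\{1,n\gamma\}$, up to a polylogarithmic factor. For $\gamma=1/n$, this is about $n$ times the capacity of a direct link.
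\end{example}

\begin{example}
    \label{eg:random}
    \emph{Random extended networks}

    Place the nodes uniformly at random on a square of area $n$, and let $g_{u,v}=r_{u,v}^{-\alpha}$ with $\alpha>2$. Subdivide the square dyadically down to \emph{cells} of area $\Theta(\log^2n)$. With high probability, every square of area $m$ in this subdivision holds between $m/2$ and $2m$ nodes, $L=O(\log n)$, and $C=\Phi_g$. Put $\eta=2-\min\{3,\alpha\}/2$. Let $\mc{P}$ be the set of $\lambda$ with load at most $m^\eta$ across each square of area $m$, and at most one across each single node. We claim that $\hL$ and $\mc{P}$ agree up to a polylogarithmic factor, which we suppress by writing $\lesssim$.

    Clearly $C(\{u\})\leq1$. For a square, let $X$ in \eqref{eq:phi} consist of the nodes in its boundary cells. A remaining node at distance $x$ from the boundary has total gain $\lesssim x^{2-\alpha}$ to the outside. The cut therefore has value $\lesssim\sqrt m\sum_{1\leq x\leq\sqrt m}x^{2-\alpha}\lesssim m^\eta$.

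    Conversely, fix $\lambda\in\mc{P}$ and $S$. In the tree of squares and nodes, label each node by the indicator of $S$ and each square by the average label of its children. Cutting the tree at a uniformly random threshold shows that $\lambda(S)$ is at most the sum, over tree edges, of the allowed load times the difference of labels. To bound one level of this sum, note that $c(S)\leq C(S)$ for every graph $c\leq\bar g$ with row sums at most one.

    For $\alpha\leq3$, an edge below a square of area $m$ contributes $\lesssim m^{-\alpha/2}$ times the number of pairs in that square separated by $S$. So take $c$ to be a small multiple of $m^{-\alpha/2}$ on the pairs inside these squares. For $\alpha>3$, telescoping along rows and columns shows that the edge contributes $\lesssim$ the sum of the label differences of adjacent cells in the square. So take $c$ to be inverse polylogarithmic on pairs in equal or adjacent cells. The latter choice also handles the edges at the leaves, for any $\alpha$. Each of the $O(\log n)$ levels thus contributes $\lesssim C(S)$, which proves the claim.

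    By Theorem~\ref{thm:main}, $\mc{P}$ describes $\Lambda_1$ for all traffic. In our fading model, this improves the loss in the inner bound of \cite{ngs} from $n^{o(1)}$ to polylogarithmic for every $\alpha>2$. The outer bound of \cite{ngs} then shows that, for balanced traffic, unlimited array gain is worth at most a factor $n^{o(1)}$.
\end{example}

\begin{example}
    \label{eg:array}
    \emph{The role of array gain}

    Let $n-1$ nodes have mutual gains one, and let a remote node $w$ have gain $(n-1)^{-2}$ to each of them. Then $\sigma=1$ and $C(\{w\})=1/(n-1)$. Under any code, $w$ sends at rate $O(1/n)$. It can nevertheless receive at rate $1/2$: the source broadcasts to the cluster, which then beamforms to $w$. So the factor $\beta$ in Theorem~\ref{thm:main} is needed, and $\Lambda_n$ in general has no approximation that treats the two directions of a cut alike.
\end{example}

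\section{Communication Schemes}
\label{sec:schemes}

As in \cite{ngs}, the scheme has three layers, though they operate differently here.

The \emph{physical layer} serves one matching at a time. By averaging two suitably chosen time slots, the nodes can lower each gain to any desired value and prescribe how the phases of one transmission relate to those of the next. Each source $u$ sends to a set of relays that also hear its destination $w$. The relays forward what they received in slots whose phases toward $w$ undo the phases from $u$. The desired signal then adds up in amplitude, while interference and noise add up only in power. With $D$ relays at gain $\gamma\leq1/D$, each pair obtains a rate of order $D\gamma$. The relays serve all pairs at once, and the total received power stays of the order it would have with independent inputs.

The \emph{cooperation layer} chooses the relays. Call a graph \emph{elementary} if it has capacity $\gamma\in\{1,\frac12,\frac14,\ldots\}$ on a set $E$ of pairs and zero elsewhere, where
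\begin{itemize}
    \item every pair in $E$ has gain at least $\gamma$, and
    \item every node lies in at most $1/\gamma$ pairs of $E$.
\end{itemize}
To serve a link of such a graph, we use the other neighbors of one endpoint as relays. Condition \eqref{eq:star} says that enough of them hear the other endpoint. The gain $D$ from relaying then pays for time sharing among the $D$ links at a node.

The \emph{routing layer} sees a fixed time-sharing mixture of elementary graphs, and sends each session along Steiner trees. The mixture has to be large across every cut simultaneously. Its existence is the second use of \eqref{eq:star}.

\section{Auxiliary Lemmas}
\label{sec:aux}

We group the auxiliary results into converse, achievability, and graph lemmas.

\subsection{Converse Lemma}

\begin{lemma}
    \label{lem:cut}
    Let $\lambda\in\Lambda_\beta$ and $S\subset V$. For any choice of sets $X_g\subset V$,
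    \begin{equation*}
        \lambda^+(S)\leq\sum_g p_g\Big(\abs{X_g}\log(1+n^3g_{\max})
        +\beta\log(e)\sum_{u\in S\setminus X_g}\,\sum_{v\in S^c\setminus X_g}g_{u,v}\Big).
    \end{equation*}
\end{lemma}
\begin{proof}
    Give the nodes of $S^c$ each other's messages and observations, the common randomness, and all channel matrices. They can then subtract their own signals. What remains at time $t$ is $q[t]+z[t]$, where $q[t]\defeq H_S[t]x_S[t]$ and $z[t]$ is the noise in $S^c$. Fano's inequality and the chain rule give, with $\mathsf{h}$ denoting differential entropy,
    \begin{equation*}
        T\lambda^+(S)-o(T)\leq\sum_{t=1}^T
        \Big(\mathsf{h}\big(q[t]+z[t]\,\big|\,H[t]\big)-\mathsf{h}(z[t])\Big).
    \end{equation*}

    Fix $t$ and a value $H$ of $H[t]$, with gain matrix $g$. Define $q'$ by $q'_v=\sum_{u\in S\setminus X_g}h_{u,v}x_u$ for $v\in S^c\setminus X_g$, and $q'_v=0$ otherwise. The difference $q-q'$ lies in the span of the columns of $H_S$ indexed by $S\cap X_g$ and the unit vectors indexed by $S^c\cap X_g$. This span depends only on $H$ and has dimension at most $\abs{X_g}$. Choose an orthonormal basis adapted to it, and bound the entropy of each coordinate by that of a Gaussian. Using $\log(1+x)\leq x\log(e)$ on the orthogonal complement, the summand conditioned on $H$ is at most
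    \begin{equation*}
        \abs{X_g}\log\big(1+\E(\lVert q\rVert^2\mid H)\big)+\log(e)\,\E(\lVert q'\rVert^2\mid H).
    \end{equation*}
    Average over $t$ and $H$ for each $g$, and apply Jensen's inequality. By \eqref{eq:power}, $\langle\lVert q\rVert^2\rangle_g\leq n^3g_{\max}$. The term $\langle\lVert q'\rVert^2\rangle_g$ is bounded by \eqref{eq:array} with $A=S\setminus X_g$.
\end{proof}

\subsection{Achievability Lemmas}

In this subsection the network is static, and ``achievable'' means achievable with array gain one. Time sharing preserves \eqref{eq:power} and \eqref{eq:array}. The first lemma is the slot-pairing argument of \cite{naz}, stated for a general coupling.

\begin{lemma}
    \label{lem:pair}
    Let $(H^1,\ldots,H^m)$ be a random tuple of matrices, each with the law of the channel matrix. Draw $N$ independent copies in advance, one for each of $N$ \emph{rounds}. Let $\delta,\varepsilon>0$. In $m$ successive periods of $(1+\varepsilon)N$ slots, the nodes can causally assign one slot of each period to each round, so that the slot from period $j$ has coefficients within $\delta\sqrt{g_{u,v}}$ of those of that round's $H^j$. Except on an event whose probability vanishes as $N\to\infty$, the rounds and their assigned matrices coincide with an i.i.d.\ sequence.
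\end{lemma}
\begin{proof}
    Divide the circle into equal arcs of length at most $\delta$. The \emph{type} of a matrix lists the arcs containing the phases of its nonzero entries. In period $j$, assign each slot to the first round not yet served in this period whose $H^j$ has the same type. If there is none, leave the slot idle.

    Suppose each period had an unlimited supply of slots. Then every round would be served. Given the drawn tuples, the assigned matrices would be independent and uniform within their types, so the rounds would be i.i.d. There are finitely many types, and each has the same probability for a slot as for $H^j$. By the law of large numbers, the first $(1+\varepsilon)N$ slots suffice with probability tending to one.
\end{proof}

If a period ends with a round unserved, all nodes fall silent and declare an error. This only lowers the left-hand sides of \eqref{eq:power} and \eqref{eq:array}.

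We apply the lemma as follows. Let $0\leq f_{u,v}\leq g_{u,v}$, not necessarily symmetric, and let $\xi_{u,v}$ be i.i.d.\ uniform on the unit circle. Each of the two matrices
\begin{equation}
    \label{eq:shape}
    h^{\pm}_{u,v}=\xi_{u,v}\Big(\sqrt{f_{u,v}}\pm\sqrt{-1}\,\sqrt{g_{u,v}-f_{u,v}}\Big)
\end{equation}
has the law of the channel matrix. If the same inputs are sent under both and the outputs are averaged, node $v$ obtains $\sum_u\xi_{u,v}\sqrt{f_{u,v}}\,x_u$ plus noise of variance $1/2$. We call this a \emph{hop} with gains $f$ and phases $\xi$. A diagonal term with any $f_{v,v}\geq0$ is allowed, since $v$ can add it locally.

\begin{lemma}
    \label{lem:relay}
    Let $\{(u_k,w_k)\}_k$ be a matching.
    \begin{enumerate}
        \item If all $g_{u_k,w_k}$ are positive, then all pairs can simultaneously achieve rate $\frac12\log(1+2g_{\min})$.
        \item Let $\tau,\rho\in(0,1]$, and suppose that numbers $a_{k,v}\geq0$ satisfy, for all $k$ and $v$,
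        \begin{equation}
            \label{eq:relay}
            \tau a_{k,v}\leq\min\{g_{u_k,v},g_{v,w_k}\},\qquad
            \sum_k a_{k,v}\leq1,\qquad
            \rho\leq\sum_v a_{k,v}\leq1.
        \end{equation}
        Then all pairs can simultaneously achieve rate $\tau\rho^2/16$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The sources use independent random codebooks with i.i.d.\ complex Gaussian symbols $s_k$ of unit variance, one symbol per round. We compute with the exact matrices \eqref{eq:shape} and account for $\delta$ at the end.

    Part 1 is ergodic interference alignment \cite{naz}. A round is one hop, with $f_{u_k,w_k}=g_{u_k,w_k}$ and all other gains zero. It takes two slots and gives each pair an interference-free channel of SNR at least $2g_{\min}$. The inputs are independent with unit power, so \eqref{eq:power} and \eqref{eq:array} hold.

    For part 2, a round consists of two hops, and hence four slots. The first hop has gains $f_{u_k,v}=\tau a_{k,v}$ and phases $\xi$. The second has gains $f'_{v,w_k}=\tau a_{k,v}$ and phases
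    \begin{equation*}
        \xi'_{v,w_k}=\overline{\xi_{u_k,v}}.
    \end{equation*}
    All other gains are zero, and the remaining entries of $\xi'$ are drawn independently. The sources are distinct and so are the destinations, so $\xi'$ is well defined and has i.i.d.\ entries. Lemma~\ref{lem:pair} therefore applies with $m=4$.

    In the first hop, $u_k$ sends $s_k/\sqrt\tau$, and node $v$ obtains
    \begin{equation*}
        q_v=\sum_k\sqrt{a_{k,v}}\,\xi_{u_k,v}s_k+z_v,
        \qquad \E\abs{q_v}^2\leq 3/2.
    \end{equation*}
    In the second hop, each $v$ sends $q_v/\sqrt\tau$, and $w_k$ obtains
    \begin{equation*}
        \Big(\sum_v a_{k,v}\Big)s_k
        +\sum_v\sum_{l\neq k}\sqrt{a_{k,v}a_{l,v}}\;\overline{\xi_{u_k,v}}\,\xi_{u_l,v}s_l
        +\sum_v\sqrt{a_{k,v}}\;\overline{\xi_{u_k,v}}\,z_v+z'_{w_k}.
    \end{equation*}
    All summands are uncorrelated. By \eqref{eq:relay}, the coefficient of $s_k$ is at least $\rho$, and the other three terms have variances at most $1$, $1/2$, and $1/2$. Linear estimation of $s_k$ shows that the mutual information per round is at least $\log(1+\rho^2/2)>\rho^2/2$.

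    It remains to count power. A node spends expected energy at most $(2\cdot1+2\cdot\frac32)/\tau=5/\tau$ per round. Next fix $w$ and $A\subset V\setminus\{w\}$, and put $J=\sum_{v\in A}g_{v,w}$. In each slot of the first hop, the power received at $w$ from $A$ is at most $J/\tau$. In each slot of the second hop it is $\tau^{-1}\E\abs{\sum_{v\in A}h_{v,w}q_v}^2$. The diagonal terms of this square sum to at most $\frac32J$. For $v\neq v'$, the cross term is
    \begin{equation*}
        \sum_k\sqrt{a_{k,v}a_{k,v'}}\;
        \E\big(h_{v,w}\xi_{u_k,v}\big)\,\overline{\E\big(h_{v',w}\xi_{u_k,v'}\big)}.
    \end{equation*}
    Its $k$th summand vanishes unless $w=w_k$, which holds for at most one $k$. The cross terms thus sum to at most $(\sum_{v\in A}\sqrt{a_{k,v}g_{v,w}})^2\leq J$. Altogether, the energy received from $A$ is at most $(2+2\cdot\frac52)J/\tau=7J/\tau$ per round.

    Run $N=\lfloor\tau T/8\rfloor$ rounds. They fit into $T$ slots, they meet \eqref{eq:power} and \eqref{eq:array} with factors $5/8$ and $7/8$, and for large $T$ they deliver a rate above $\tau\rho^2/16$.

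    In both parts, the actual rounds are i.i.d.\ by Lemma~\ref{lem:pair}, so each pair sees a memoryless channel. We used only finitely many second moments, and these converge to the values above as $\delta\to0$. In part 2 the inequalities have slack, except for \eqref{eq:array} with $J=0$, which is trivial. In part 1 the constraints hold for every $\delta$, and the rate is approached as $\delta,\varepsilon\to0$.
\end{proof}

The next lemma implements the cooperation layer.

\begin{lemma}
    \label{lem:elem}
    Let $(\gamma,E)$ define an elementary graph. Then the rate $b_g\gamma/(K\sigma^2L)$ is achievable simultaneously in both directions of all pairs in $E$.
\end{lemma}
\begin{proof}
    By K\"onig's edge-coloring theorem, a set of ordered pairs with in-degrees and out-degrees at most $D$ splits into $D$ matchings. If $g_{\min}\geq2$, apply this with $D=1/\gamma$ and use Lemma~\ref{lem:relay}, part 1. This gives rate at least $b_g\gamma/2$. Assume from now on that $g_{\min}<2$, so $b_g=1$.

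    We remove the pairs of $E$ in stages $D=D_0,D_0/2,\ldots,1$, where $D_0$ is the least power of two that is at least the maximum degree of $E$. Thus $D_0\leq1/\gamma$, and there are at most $L+1$ stages. At the start of stage $D$, all remaining degrees will be at most $D$.

    While some node $u$ has remaining degree above $D/2$, let $U_u$ be its set of remaining neighbors. Call $w\in U_u$ \emph{good} if
    \begin{equation*}
        \sum_{v\in U_u}\min\{g_{v,w},\gamma\}\geq\frac{\gamma\abs{U_u}}{2\sigma}.
    \end{equation*}
    If the set $B$ of other members of $U_u$ is nonempty, then \eqref{eq:star} applied to $B$ gives $\gamma\abs{B}^2/\sigma<\abs{B}\gamma\abs{U_u}/(2\sigma)$. Hence $\abs{B}<\abs{U_u}/2$. For each good $w$, record the ordered pair $(u,w)$ and remove $\{u,w\}$. The degree of $u$ is now at most $D/2$, so $u$ is not chosen again in this stage. After stage $D=1$ no pair remains.

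    Split the pairs recorded in stage $D$ into $D$ matchings. For one of them, $\{(u_k,w_k)\}_k$, put $\tau=\gamma D\leq1$ and
    \begin{equation*}
        a_{k,v}=\frac{\min\{g_{v,w_k},\gamma\}}{\gamma D}\quad\text{for } v\in U_{u_k},
    \end{equation*}
    with $a_{k,v}=0$ otherwise. The first condition in \eqref{eq:relay} holds because $g_{u_k,v}\geq\gamma$ on $U_{u_k}$. Each $a_{k,v}$ is at most $1/D$, each $U_u$ has at most $D$ members, and each $v$ lies in at most $D$ of the sets $U_u$ of this stage. So all row and column sums are at most one. Since $w_k$ is good, $\sum_va_{k,v}\geq1/(4\sigma)$.

    Lemma~\ref{lem:relay}, part 2, gives rate $\gamma D/(256\sigma^2)$ on this matching. The gains are symmetric, so the same weights work for the reversed matching. Time sharing among the $2D$ matchings of a stage, and then among the stages, proves the lemma.
\end{proof}

\subsection{Graph Lemmas}

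We need a sparse partition in the style of Awerbuch and Peleg \cite{ap}, and include the short proof.

\begin{lemma}
    \label{lem:part}
    Let $d$ be a pseudometric on $V$ and $r>0$. There is a map $\pi_r:V\to V$ that satisfies $d(x,\pi_r(x))\leq4r\log n$ for all $x$ and takes at most $\log(2n)$ values on each ball of radius $2r$.
\end{lemma}
\begin{proof}
    We define $\pi_r$ in passes. At the start of a pass, let $Z$ be the set of points not yet mapped. While $Z$ is nonempty, pick $z\in Z$ and put $B_j=\{x\in Z:d(x,z)\leq4rj\}$. Take the least $j\geq0$ with $\abs{B_{j+1}}\leq2\abs{B_j}$, so that $j\leq\log n$. Map $B_j$ to $z$, and delete $B_{j+1}$ from $Z$.

    Each pass maps at least half of the unmapped points, so there are at most $\log(2n)$ passes. Points mapped to different centers in one pass are more than $4r$ apart. A ball of radius $2r$ thus acquires at most one value per pass.
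\end{proof}

The following lemma is the main combinatorial step.

\begin{lemma}
    \label{lem:graph}
    For each gain matrix $g$ of the network, there is a convex combination $c^g$ of elementary graphs such that
    \begin{equation*}
        c^g(S)\geq\frac{\Phi_g(S)}{K\sigma L^4}\quad\text{for all } S\subset V.
    \end{equation*}
\end{lemma}
\begin{proof}
    Call a pair of positive gain a \emph{link}. Its \emph{class} is the power of two $\gamma\leq1$ with $\gamma\leq\bar g_{u,v}<2\gamma$. At most $L$ classes occur, and we use only elementary graphs with these values of $\gamma$.

    Take weights $\mu_S\geq0$ on the cuts, and let $d(u,v)$ be the total weight of the cuts separating $u$ and $v$. This is a pseudometric. Let $\omega$ be the maximum of
    \begin{equation*}
        \sum_S\mu_Sc(S)=\gamma\sum_{\{u,v\}\in E}d(u,v)
    \end{equation*}
    over elementary graphs $c$. By the minimax theorem, it suffices to show that, for all $\mu$,
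    \begin{equation}
        \label{eq:goal}
        \sum_S\mu_S\Phi_g(S)\leq K\sigma L^4\omega.
    \end{equation}
    If $\omega=0$, then no cut of positive weight separates a link, and the left-hand side is zero. Otherwise rescale $\mu$ so that $\omega=1$.

    \emph{Step 1: Anchors.} Suppose each node $u$ is given a set $\mc{A}(u)\subset V$ of \emph{anchors}, with $u\in\mc{A}(u)$. For each $S$, let $X$ in \eqref{eq:phi} be the set of nodes that $S$ separates from one of their anchors. If $S$ separates two nodes $u,v\notin X$, then it separates every anchor of $u$ from every anchor of $v$. Therefore
    \begin{equation}
        \label{eq:anchor}
        \sum_S\mu_S\Phi_g(S)\leq\sum_u\sum_{x\in\mc{A}(u)}d(u,x)
        +\sum_{\{u,v\}}\bar g_{u,v}\,d\big(\mc{A}(u),\mc{A}(v)\big),
    \end{equation}
    where the distance between two sets is the least distance between their members. We will choose few anchors, close to their owners, in such a way that the endpoints of most links share one.

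    \emph{Step 2: Radii.} For each class $\gamma$, scan its links in order of decreasing $d$. Accept a link if both endpoints lie in fewer than $1/\gamma$ accepted links of this class. The accepted links form an elementary graph, so their lengths sum to at most $1/\gamma$.

    If $u$ ends up in $1/\gamma$ accepted links, let $\ell_u^\gamma$ be the length of the shortest of them. Otherwise let $\ell_u^\gamma=0$. Then $\ell_u^\gamma\leq1$ and $\sum_u\ell_u^\gamma\leq2$. Every rejected link has $d(u,v)\leq\max\{\ell_u^\gamma,\ell_v^\gamma\}$.

    Call the powers of two in $[1/n,1]$ \emph{scales}. There are at most $L$ of them. Let $\ell_u$ be the least scale that is at least $\max_\gamma\ell_u^\gamma$. Call a link \emph{long} if $d(u,v)>\max\{\ell_u,\ell_v\}$, and \emph{short} otherwise. Every long link was accepted. Hence
    \begin{equation}
        \label{eq:budget}
        \sum_u\ell_u\leq2(1+2L)\leq5L,
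        \qquad
        \sum_{\{u,v\}\text{ long}}\bar g_{u,v}\,d(u,v)\leq2L.
    \end{equation}

    \emph{Step 3: Representatives and marks.} Run the following procedure separately for each class $\gamma$ and each scale $r$. For every $u$ with $\ell_u>r$, start with
    \begin{equation*}
        U_u=\big\{v:\ \{u,v\}\text{ is a short link of class }\gamma,\ \ell_v\leq r\big\}.
    \end{equation*}
    Apply the two moves below, in any order, until neither is possible.
    \begin{enumerate}
        \item[(a)] If at least $\abs{U_u}/(2\sigma)$ members of $U_u$ are within distance $r$ of some $w\in U_u$, make $w$ a \emph{representative of $u$ at scale $r$}, and delete all these members from $U_u$.
        \item[(b)] If a node $v$ satisfies $\sum_{u:\,v\in U_u}1/\abs{U_u}\geq L$, \emph{mark $v$ at scale $r$}, and delete it from every $U_u$.
    \end{enumerate}

    Move (a) shrinks $U_u$ by a factor $1-1/(2\sigma)$ or more, so it occurs at most $2\sigma L$ times for each $u$. For move (b), consider the potential $\sum_u\sum_{j=1}^{\abs{U_u}}1/j$. It starts at no more than $L\abs{\{u:\ell_u>r\}}$, never increases, and drops by at least $L$ with each such move. So at most $\abs{\{u:\ell_u>r\}}$ nodes are marked.

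    Let $M(\gamma,r)=\sum_u\abs{U_u}$ at termination, and consider a nonempty $U_u$. Since (a) is impossible, fewer than $\abs{U_u}^2/(2\sigma)$ of its ordered pairs, diagonal included, are within distance $r$. Thus \eqref{eq:star} gives
    \begin{equation*}
        \frac{\gamma\abs{U_u}}{2\sigma}\leq\frac1{\abs{U_u}}
        \sum_{v,w\in U_u:\ d(v,w)>r}\bar g_{v,w}.
    \end{equation*}
    Every link on the right is long, because $\ell_v,\ell_w\leq r$. Sum over $u$. Since (b) is impossible, each ordered pair $(v,w)$ receives total coefficient less than $L$, and so
    \begin{equation*}
        \gamma M(\gamma,r)\leq4\sigma L\sum_{\{v,w\}\text{ long}:\ d(v,w)>r}\bar g_{v,w}.
    \end{equation*}
    The scales below $d(v,w)$ sum to at most $2d(v,w)$. With \eqref{eq:budget}, we obtain
    \begin{equation}
        \label{eq:left}
        \sum_\gamma\sum_r r\gamma M(\gamma,r)\leq16\sigma L^3.
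    \end{equation}
    In addition, make each node $u$ its own representative at scale $\ell_u$, and mark it at that scale.

    \emph{Step 4: The first sum in \eqref{eq:anchor}.} With $\pi_r$ as in Lemma~\ref{lem:part}, let $\mc{A}(u)$ consist of
    \begin{itemize}
        \item $w$, $\pi_r(w)$, and $\pi_{r/2}(w)$, for each representative $w$ of $u$ at each scale $r$;
        \item all $\pi_r(x)$ with $d(u,x)\leq2r$, for each scale $r$ at which $u$ is marked.
    \end{itemize}

    Node $u$ has representatives only at scales $r\leq\ell_u$, and at most $2\sigma L^2$ at each scale. They lie within distance $\ell_u$ of $u$, because they come from short links. So the anchors of the first kind lie within $\ell_u+4rL$ of $u$. Summing over the scales, their distances total at most $K\sigma L^3\ell_u$.

    A mark at scale $r$ adds at most $L$ anchors, each within $4rL$ of its owner. The scales of all marks sum to at most
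    \begin{equation*}
        \sum_u\ell_u+L\sum_r r\,\abs{\{u:\ell_u>r\}}\leq(L+1)\sum_u\ell_u.
    \end{equation*}
    By \eqref{eq:budget}, the first sum in \eqref{eq:anchor} is therefore at most $K\sigma L^4$.

    \emph{Step 5: The second sum in \eqref{eq:anchor}.} Long links contribute at most $2L$ by \eqref{eq:budget}. Consider a short link $\{u,v\}$ of class $\gamma$, with $\ell_v\leq\ell_u$. Let $s$ be the least scale in $[\ell_v,\ell_u]$ at which $u$ has a representative $w$ with $d(v,w)\leq s$. Such a scale exists, since $s=\ell_u$ and $w=u$ qualify.

    If $s=\ell_v$, then $v$ is marked at scale $s$, and $\pi_s(w)$ is a common anchor. Otherwise put $r=s/2$, so that $\ell_v\leq r<\ell_u$. In the run for $(\gamma,r)$, node $v$ started in $U_u$. By the minimality of $s$, move (a) did not delete it. If move (b) did, then $v$ is marked at scale $r$, and $\pi_r(w)$ is a common anchor. In the remaining case the link is counted in $M(\gamma,r)$, and it contributes at most $\bar g_{u,v}\,d(w,v)\leq4\gamma r$.

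    By \eqref{eq:left}, the short links contribute at most $64\sigma L^3$. This proves \eqref{eq:goal}.
\end{proof}

Finally, we use two results on undirected graphs. A \emph{decomposition tree} of a graph $c$ has leaf set $V$, and its edge inducing the cut $S$ has capacity $c(S)$. An \emph{embedding} maps the tree's vertices to nodes, fixing the leaves, and maps each tree edge to a path between the images of its ends.
\begin{itemize}
    \item R\"acke \cite{rac} gives a probability distribution on embedded decomposition trees with the following property. For each pair $\{u,v\}$, the expected total capacity of the tree edges whose paths use $\{u,v\}$ is at most $K\log(n)\,c_{u,v}$.
    \item Harrelson, Hildrum, and Rao \cite{hhr} give a single decomposition tree such that any unicast traffic routable over the tree is routable over $c$ after division by $O(\log^2n\log\log n)$. We bound this factor by $K\log^3n$.
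\end{itemize}
For a disconnected graph, apply these to each component and join the trees by edges of capacity zero. We record the standard consequences for multicast traffic.

\begin{lemma}
    \label{lem:route}
    Let $c$ be a graph.
    \begin{enumerate}
        \item If $\lambda(S)\leq c(S)$ for all $S$, then $\lambda/(K\log n)$ can be routed over $c$.
        \item There is a tree, with cut family $\mc{T}$, such that $\lambda(S)\leq c(S)$ for all $S\in\mc{T}$ implies $\lambda(S)\leq K\log^3(n)\,c(S)$ for all $S\subset V$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    In a decomposition tree, the subtree spanning a session uses an edge exactly when the cut of that edge splits the session. Under the hypothesis of part 1, $\lambda$ thus fits into every decomposition tree. Divide each message according to R\"acke's distribution, and send each part along the image of the spanning subtree. This proves part 1.

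    For part 2, take the tree of \cite{hhr} and fix $S$. A maximum flow from $S$ to $S^c$ in the tree is unicast traffic, so its value is at most $K\log^3(n)\,c(S)$. By the max-flow min-cut theorem, some set of tree edges of at most this total capacity separates $S$ from $S^c$. Every session split by $S$ uses one of these edges.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tree}}
\label{sec:proof_main}

We start with the inner bounds. With $c^g$ from Lemma~\ref{lem:graph}, put $c\defeq\sum_gp_gb_gc^g$. Then
\begin{equation}
    \label{eq:dominate}
    C(S)\leq K\sigma L^4\,c(S)\quad\text{for all } S.
\end{equation}
By Lemma~\ref{lem:elem} and time sharing, the static network with gains $g$ supports rate $b_gc^g_{u,v}/(K\sigma^2L)$ from $u$ to $v$, for all ordered pairs at once. Run such a code, of length $(1-\varepsilon)p_gT$, in the slots with $g[t]=g$. By ergodicity there are enough such slots with probability tending to one, and \eqref{eq:power} and \eqref{eq:array} hold for each $g$. The network thus provides reliable bit pipes of rate $c_{u,v}/(K\sigma^2L)$, with array gain one.

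We route over these pipes block by block. In each block, the message on each pipe is scrambled with fresh common randomness. The pipe messages are then independent and uniform, so the error probability and the constraints are unaffected by the routing.

If $\lambda\in\hL$, then \eqref{eq:dominate} and Lemma~\ref{lem:route}, part 1, show that $\lambda/(K\sigma L^5)$ can be routed over $c$. Hence $\lambda/(K\sigma^3L^6)\in\Lambda_1$. For Theorem~\ref{thm:tree}, take the tree of Lemma~\ref{lem:route}, part 2, for the graph $c$. If $\lambda\in\hL_{\mc{T}}$, then \eqref{eq:dominate} gives $\lambda(S)\leq K\sigma L^7c(S)$ for all $S$. The same argument now yields $\lambda/(K\sigma^3L^9)\in\Lambda_1$.

We turn to the outer bounds. Fix $S$, and let $X_g$ attain the minimum in \eqref{eq:phi}. If a pair with $g_{u,v}\geq1$ remains in the sum, moving $u$ into $X_g$ does not increase the value. We may thus assume that all remaining pairs have $g_{u,v}=\bar g_{u,v}<1$. Moreover,
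\begin{equation*}
    \log(1+n^3g_{\max})\leq3L+b_g\leq4Lb_g.
\end{equation*}
Lemma~\ref{lem:cut} gives $\lambda^+(S)\leq K(L+\beta)C(S)$ for every $\lambda\in\Lambda_\beta$. Adding the same bound for $S^c$, and using $C(S^c)=C(S)$, we get
\begin{equation*}
    \Lambda_\beta\subset K(L+\beta)\hL\subset K(L+\beta)\hL_{\mc{T}}.
\end{equation*}
If all positive gains are at least one, no link remains in the sum, and the term with $\beta$ vanishes. Finally, the entropy estimate in the proof of Lemma~\ref{lem:cut}, applied to independent Gaussian inputs, gives \eqref{eq:logdet}. \qed

\section{Proof of Theorem \ref{thm:star}}
\label{sec:proof_star}

Let $k=\lfloor\sigma^{1/3}\rfloor$. If $k=1$, take any two nodes with positive gain. The claim then follows from $\kappa\geq1$. Assume $k\geq2$.

For fixed $u$ and $U$, condition \eqref{eq:star} is most restrictive at $\gamma=\min_{v\in U}g_{u,v}$. So there are $u$, a nonempty $U$, and $\gamma\geq g_{\min}$ for which it holds with equality. The diagonal terms show that $\abs{U}\geq\sigma\geq k$. The average of $\min\{g_{v,w}/\gamma,1\}$ over distinct $v,w\in U$ is at most $1/\sigma$. By averaging over $k$-element subsets, some $U'\subset U$ of size $k$ satisfies
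\begin{equation*}
    \sum_{\{v,w\}\subset U'}\min\{g_{v,w}/\gamma,1\}\leq\frac{k^2}{2\sigma}\leq\frac1{2k}.
\end{equation*}
Take $V'=U'\cup\{u\}$ and $P=1/\gamma$. In this network, each node of $U'$ has gain at least one to $u$, and the gains within $U'$ sum to at most $1/(2k)$.

Every code on $V'$ has array gain at most $k$. Lemma~\ref{lem:cut} with $X_g=\{u\}$ therefore gives
\begin{equation*}
    \lambda^+(S)\leq\log(1+n^3g_{\max}/g_{\min})+1\leq4L
\end{equation*}
for every cut, so $\lambda(S)\leq8L$. A uniformly random cut splits each unicast session between distinct nodes with probability $1/2$. Hence the sum rate of these sessions is at most $16L$ throughout $\Lambda^{\UC}_\beta$.

On the other hand, any one pair of nodes in $U'$ can communicate through $u$ at rate $1/2$. Since $\Lambda^{\UC}_\beta\subset\kappa\Lambda^{\UC}_G$, every cut of $G$ that separates two nodes of $U'$ has capacity at least $1/(2\kappa)$. The theorem of Lov\'asz and Cherkassky \cite{lov,che} states that an undirected network carries a fractional multiflow among a set of terminals whose total value is half the sum, over the terminals, of the minimum cut separating that terminal from the others. So $\Lambda^{\UC}_G$ contains traffic of sum rate at least $k/(4\kappa)$.

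Since $\Lambda^{\UC}_G\subset\Lambda^{\UC}_\beta$, we conclude that $\kappa\geq k/(64L)\geq\sigma^{1/3}/(128L)$. \qed

\section{Discussion}
\label{sec:discussion}

\subsection{Wired Infrastructure}

Suppose some nodes are also joined by undirected wired links. Add the wired capacity across $S$ to $C(S)$, and add the wired links to the graph $c$ of Section~\ref{sec:proof_main}. Then \eqref{eq:dominate} still holds, and the bound of Lemma~\ref{lem:cut} increases by the wired capacity across $S$. Theorems~\ref{thm:main} and~\ref{thm:tree} therefore extend to networks with an arbitrary backbone.

\subsection{Limitations and Open Questions}

The scheme needs fast fading and channel knowledge at the transmitters. As with ergodic alignment, its delay is very large. Unlike \cite{ngs}, we do not treat slow fading. The tree is obtained by an existence argument, and we have not tried to optimize the powers of $\sigma$ and $L$. For mobile networks, \eqref{eq:power} does not allow power to be shifted between different values of the gain matrix.

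We do not determine $\Lambda_n$ in general. Theorem~\ref{thm:main} gives an inner bound for it, which is tight up to the stated factor when all links are strong. Example~\ref{eg:array} shows that it can be far from tight otherwise. Finally, Theorem~\ref{thm:star} shows that large stars destroy the equivalence to a wireline network. It leaves open whether $\Lambda_1$ can be polynomially smaller than the full cut region $\hL$ when $\sigma$ is large.

\section{Conclusions}
\label{sec:conclusions}

We have characterized the unicast and multicast capacity regions of fast fading networks with symmetric gains and limited array gain, up to a factor polynomial in the star number and in $L$. The equivalence between a wireless network and a tree does not depend on random placement, planar geometry, fixed positions, or a particular SNR regime. What it requires is that nodes which hear a common node also tend to hear each other. Path loss guarantees this property, and where it fails badly, so does the equivalence on some subnetwork.

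\end{document}
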